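\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\eu}{\mathsf e}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Locus}{Locus}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
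\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{setting}[equation]{Setting}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Projective even contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of projective contact manifolds was recently completed by the proof of the LeBrun--Salamon conjecture. We establish its counterpart in even dimension. Consider a projective manifold $X$ of dimension $2n\ge4$ with an $L$-valued one-form whose symplectisation has corank one everywhere, and assume $K_X\simeq L^{-n}$. We prove that $X$ is a hyperplane section of an adjoint variety, or the divisor cut out by a vector field in a projectivised cotangent bundle, or a flat bundle of adjoint varieties over an elliptic curve. If $\Pic X\simeq\ZZ$, then with no assumption on $K_X$ the cone over $X$ is a hypersurface in a unique symplectic cone with an isolated singularity.
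\end{abstract}

{\footnotesize
\noindent\textbf{keywords:} complex contact manifold, even contact structure, Fano variety, adjoint variety, symplectic singularity, extremal contraction;

\noindent\textbf{AMS Mathematical Subject Classification 2020:}
Primary: 14J45; Secondary: 14M17, 14E30, 53D10.}

\section{Introduction}\label{sec-intro}

Let $L$ be a line bundle on a complex manifold and let $L^\bullet$ be the complement of the zero section in the total space of $L^*$. A one-form $\theta$ with values in $L$ gives an ordinary one-form $\theta^\bullet$ on $L^\bullet$, and we set $\omega=d\theta^\bullet$. The form $\theta$ is a \emph{contact structure} if $\omega$ is symplectic. The manifold then has odd dimension $2n+1$ and its canonical bundle is $L^{-(n+1)}$.

There are two classical families of examples. One consists of the projectivised cotangent bundles. The other consists of the \emph{adjoint varieties}, the closed orbits in $\PP(\mathfrak g)$ for simple Lie algebras $\mathfrak g$, with $L=\cO(1)$. It is now known that there are no other projective examples.

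\begin{thm}[\cite{KPSW}, \cite{Dem}, \cite{OAI}]\label{thm-contact}
A projective contact manifold of dimension at least $3$ is a projectivised cotangent bundle or an adjoint variety. If $L$ is ample, it is an adjoint variety with its standard contact structure.
\end{thm}

The second statement was the LeBrun--Salamon conjecture. Wi\'sniewski \cite{Wis} proposed to attack it through conics and chains of two lines. Buczy\'nski \cite{Buc10} showed that the divisors swept by these chains define a bilinear form, which in the homogeneous case is the Killing form. The conjecture was proved in \cite{OAI}. An independent proof of its Riemannian version is in \cite{HLW1}, and further accounts are in \cite{HLW2} and \cite{Fu}.

In this article we classify the corresponding structures in even dimension. Here $L^\bullet$ has odd dimension, so $\omega$ always has a kernel, and we ask that this kernel be as small as possible.

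\begin{defin}\label{def-even}
Let $X$ be a complex manifold of dimension $2n$. A form $\theta\in H^0(T^*X\otimes L)$ is an \emph{even contact structure} if $\omega$ has rank $2n$ at every point of $L^\bullet$. It is \emph{unimodular} if in addition $K_X\simeq L^{-n}$.
\end{defin}

Away from the zeros of $\theta$ this is the usual condition $\theta\wedge(d\theta)^{n-1}\neq0$. At a zero it says that $d\theta$ is non-degenerate. With zeros allowed, every smooth hypersurface in a contact manifold is even contact, and the smooth members of $|L|$ are unimodular. Our main result lists all the unimodular examples.

\begin{thm}\label{thm-main}
The projective unimodular even contact manifolds $(X,L,\theta)$ of dimension $2n\ge4$ are exactly the following, each with the induced form:
\begin{enumerate}
\item\label{case-adjoint} smooth hyperplane sections of adjoint varieties of dimension $2n+1$;
\item\label{case-cotangent} divisors $\{[\xi]\in\PP(T^*B)\mid \xi(w)=0\}$, where $B$ is a projective manifold of dimension $n+1$ and $w$ is a vector field on $B$ whose zeros, if any, are non-degenerate;
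\item\label{case-suspension} quotients $(F\times\CC)/\Lambda$, where $F$ is an adjoint variety of dimension $2n-1$ and a lattice $\Lambda$ acts on $\CC$ by translations and on $F$ by contact automorphisms.
\end{enumerate}
\end{thm}

In case~\ref{case-adjoint} the ambient variety has to be constructed from $X$ alone. The construction does not need unimodularity. By a \emph{symplectic cone of weight $a$} we mean a normal affine variety $Y=\Spec\bigoplus_{j\ge0}S_j$ with $S_0=\CC$, smooth away from its vertex $0$, together with a symplectic form of weight $a$ on $Y\setminus0$.

\begin{thm}\label{thm-picard-one}
Let $(X,L,\theta)$ be a projective even contact manifold of dimension $2n\ge4$ with $\Pic X=\ZZ\cdot[H]$ and $H$ ample. Write $L\simeq H^a$ and $K_X\otimes L^{n+1}\simeq H^b$. Then $a,b>0$ and:
\begin{enumerate}
\item There are a symplectic cone $Y$ of weight $a$ and a function $f$ of weight $b$ on $Y$, such that the divisor $\{f=0\}\setminus0$ with its two-form is isomorphic to $H^\bullet$ with the pull-back of $\omega$. The pair $(Y,f)$ is unique up to isomorphism and rescaling of $f$.
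\item All but finitely many $\CC^*$-orbits in $Y\setminus0$ are free. The order of each stabiliser divides $b$ and is coprime to $2a$.
\item If every prime factor of $b$ divides $2a$, then $X$ is a smooth hypersurface in an adjoint variety, with the induced form.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-index}
An even contact Fano manifold of dimension $2n\ge4$ with $\Pic X=\ZZ\cdot[L]$ and index at least $n-1$ is a hyperplane section or a quadric section of an adjoint variety.
\end{cor}

In odd dimension, once $K_X\simeq L^{-(n+1)}$, a form which is contact at one point is contact everywhere. In even dimension the rank of $\omega$ could drop in codimension $2$ or $3$, and the canonical bundle does not detect this. We exclude such a drop under a reductivity assumption like that of Beauville \cite{Bea98}.

\begin{thm}\label{thm-generic}
Let $X$ be a Fano manifold of dimension $2n\ge4$ with $\Pic X=\ZZ\cdot[L]$ and $K_X\simeq L^{-n}$. Let $\theta\in H^0(T^*X\otimes L)$ be such that $\theta\wedge(d\theta)^{n-1}$ is not identically zero. If the group of automorphisms of $X$ preserving $\theta$ up to a scalar is reductive, then $X$ is a hyperplane section of an adjoint variety and $\theta$ is the induced form.
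\end{thm}

Hyperplane sections of adjoint varieties have been studied by Benedetti and Manivel \cite{BM} and by Benedetti and Perrin \cite{BP}. Hyperplane sections of Legendrian varieties are the subject of \cite{Buc08}. Holomorphic even contact structures without zeros occur in the work of Presas and Sol\'a Conde on Engel structures \cite{PS}. We are not aware of an earlier classification of even contact manifolds.

Several of our tools are borrowed. The thickening of $X$ is a formal holomorphic version of Gotay's coisotropic embedding \cite{Got}, and its algebraisation follows the classical treatment of ample divisors \cite{Har}. The absence of isolated contact singularities goes back to Campana and Flenner \cite{CF}; we deduce what we need from a theorem of Kaledin. Our study of extremal contractions follows the plan of \cite{KPSW}. However, the dimension estimates are weaker by one in the even case. Divisorial contractions therefore need a separate argument, and jumping fibres do occur.

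The results have the following limits. Theorem~\ref{thm-contact} is an input to our proofs. We make no progress on quaternion-K\"ahler manifolds of negative scalar curvature, the part of the Riemannian problem recalled in \cite{Buc10} which remains open. Without unimodularity the classification is incomplete: non-free orbits in $Y$ can occur (Example~\ref{ex-orbifold}), and we do not know whether they occur for Fano $X$. We also do not know whether reductivity is needed in Theorem~\ref{thm-generic}.

In \S\ref{sec-prelim} we fix the notation, bound the loci swept by lines and state the results we quote.

In \S\ref{sec-thick} we construct the ambient contact orbifold and prove Theorem~\ref{thm-picard-one}.

In \S\ref{sec-contractions} we classify the extremal contractions and prove Theorem~\ref{thm-main}.

In \S\ref{sec-generic} we prove Theorem~\ref{thm-generic}.

\section{Preliminaries}\label{sec-prelim}

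We work over $\CC$, manifolds are connected, and $\PP V$ is the space of lines in $V$. We always assume $n\ge2$.

\subsection{The characteristic bundle}

Sections of $L^j$ are functions of weight $j$ on $L^\bullet$. For $C\subset X$ let $C^\bullet$ be its preimage in $L^\bullet$. Let $\eu$ be the Euler field of $L^\bullet$. The vector fields of weight zero form a bundle $\cA$ on $X$, with an exact sequence
\[
0\to\cO_X\xrightarrow{\ \eu\ }\cA\to TX\to0 .
\]
We have $\theta^\bullet=\iota_\eu\omega$. This identifies $L$-valued one-forms on $X$ with closed two-forms of weight one on $L^\bullet$. We also view $\omega$ as a map $\bigwedge^2\cA\to L$.

\begin{notation}\label{not-even}
Until the end of \S\ref{sec-contractions}, $(X,L,\theta)$ is a projective even contact manifold of dimension $2n$. The \emph{characteristic bundle} is the line subbundle $\cK=\ker\omega\subset\cA$. We put $N=\cK^{*}\otimes L$.
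\end{notation}

The form $\omega$ is non-degenerate on $\cA/\cK$. Taking determinants gives
\begin{equation}\label{eq-N}
\cK\simeq K_X^{-1}\otimes L^{-n},\qquad N\simeq K_X\otimes L^{n+1}.
\end{equation}
If $X$ is a hypersurface in a contact manifold, then the ambient symplectic form pairs the normal bundle with $\cK$, and so identifies the normal bundle with $N$.

\begin{notation}\label{not-unimodular}
If $X$ is unimodular, then $\cK$ is trivial and we fix a generator $v$. It is a nowhere vanishing vector field of weight zero on $L^\bullet$. Since $\iota_v\omega=0$, it preserves $\omega$ and $\theta^\bullet$. Let $\Gamma$ be the smallest algebraic subgroup of $\Aut^0(X,L)$ whose Lie algebra contains $v$. It is connected. A closed subvariety $C\subset X$ is \emph{invariant} if $\Gamma$ preserves it, or equivalently if $v$ is tangent to $C^\bullet$.
\end{notation}

\subsection{Loci swept by lines}

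A \emph{line} is a rational curve in $X$ of $L$-degree one. A subvariety $C\subset X$ is \emph{isotropic} if $\theta$ restricts to zero on its smooth locus. Then $\omega$ restricts to zero on the smooth locus of $C^\bullet$. An isotropic subspace of a fibre of $\cA$ has dimension at most $n+1$, and if equality holds, it contains the fibre of $\cK$. Hence:

\begin{lemma}\label{lem-isotropic}
An irreducible isotropic subvariety has dimension at most $n$. If it has dimension $n$ and $X$ is unimodular, then it is invariant.\qed
\end{lemma}

The next lemma is familiar in the contact case, compare \cite[Prop.~2.9]{KPSW}.

\begin{lemma}\label{lem-lines}
A subvariety swept by a family of lines through a fixed point is isotropic.
\end{lemma}

\begin{proof}
Let $T$ be smooth and let $g\colon T\times\PP^1\to X$ be a family of maps of degree one which contracts $T\times\{[1:0]\}$. We must show $g^*\theta=0$. After shrinking $T$, lift $g$ to a map $\hat g\colon T\times(\CC^2\setminus0)\to L^\bullet$, homogeneous of degree one in the coordinates $(z_0,z_1)$ and constant on $T\times\{(1,0)\}$. Since $H^0(\PP^1,\Omega^1(1))=0$, we have
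\[
\hat g^*\theta^\bullet=z_0\alpha+z_1\beta
\]
for some one-forms $\alpha,\beta$ on $T$. Restriction to $T\times\{(1,0)\}$ gives $\alpha=0$. At the points of this subset we then have $\hat g^*\omega=dz_1\wedge\beta$. But there $d\hat g$ kills the vectors tangent to $T$, so $\beta=0$.
\end{proof}

\subsection{Quoted results}

Besides Theorem~\ref{thm-contact} and standard Mori theory \cite{Kol}, \cite{KM}, we use the following.

\begin{thm}[Demailly \cite{Dem}]\label{q-demailly}
If $\theta$ is an $L$-valued one-form on a projective manifold and $L^{-1}$ is pseudoeffective, then $\theta\wedge d\theta=0$.
\end{thm}

As $n\ge2$, the bundle $L^{-1}$ is therefore not pseudoeffective in Notation~\ref{not-even}.

\begin{thm}[Wahl \cite{Wah}]\label{q-wahl}
Let $Q$ be a normal projective variety and $M$ an ample line bundle. Suppose there is a non-zero derivation $\cO_Q\to M^{-1}$.
\begin{enumerate}
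\item If $Q$ is smooth, then $(Q,M)$ is $(\PP^k,\cO(1))$ or $(\PP^1,\cO(2))$.
\item If $\dim Q\ge2$, then $(Q,M)$ is the projective cone over a member of $|M|$. In particular, $Q$ is swept by rational curves of $M$-degree one through a fixed point.
\end{enumerate}
\end{thm}

\begin{thm}[{Kebekus \cite[Thm~3.6]{Keb}}]\label{q-kebekus}
Let $Q$ be a normal projective variety and $M$ an ample line bundle. If two general points of $Q$ lie on a rational curve of $M$-degree one, then $(Q,M)\simeq(\PP^k,\cO(1))$.
\end{thm}

\begin{thm}\label{q-bundles}
Let $p\colon U\to B$ be a surjective morphism of normal projective varieties and $M$ a $p$-ample line bundle. Suppose the general fibre is $(\PP^{r-1},\cO(1))$ with $r\ge2$.
\begin{enumerate}
\item\label{q-AD} \textup{\cite[Prop.~4.10]{AD}} If $p$ is equidimensional, then it is a projective bundle.
\item\label{q-AW} \textup{\cite[Thm~4.1]{AW}} Suppose $U$ is smooth, $K_U\otimes M^r$ is trivial and all fibres have dimension at most $r$. Then $B$ is smooth, and $p$ is a projective bundle near each fibre of dimension $r-1$.
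\end{enumerate}
\end{thm}

\begin{thm}[Flenner, Kaledin]\label{q-kaledin}
Let $Y$ be a normal variety with a symplectic form on its smooth locus. If $\Sing Y$ has codimension at least $4$, then all its irreducible components have even dimension.
\end{thm}

Indeed, the form extends to a resolution by \cite{Fle}. Thus $Y$ has symplectic singularities in the sense of \cite{Bea00}, and \cite[Thm~2.3]{Kal} applies.

\section{Contact thickenings}\label{sec-thick}

\subsection{Formal neighbourhoods}

\begin{defin}
A \emph{thickening} of a Zariski open subset $V\subset X$ consists of:
\begin{itemize}
\item a smooth formal scheme with an invertible ideal of definition $I$ such that $\cO/I=\cO_V$;
\item a line bundle $\cL$ on it which extends $L|_V$;
\item a symplectic form $\tilde\omega$ of weight one on the formal $\CC^*$-bundle $\cL^\bullet$, whose pull-back to $V^\bullet$ is $\omega$.
\end{itemize}
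An \emph{isomorphism} of thickenings is a $\CC^*$-equivariant symplectic isomorphism which is the identity on $V^\bullet$.
\end{defin}

The form $\tilde\omega$ identifies $I/I^2$ with $N^{-1}$. Thus
\begin{equation}\label{eq-graded}
I^k\cL/I^{k+1}\cL=L\otimes N^{-k},
\end{equation}
and every isomorphism of thickenings respects these identifications.

Call $V$ \emph{small} if it is affine and both $L$ and $N$ are trivial on it. For a thickening of a small $V$, the infinitesimal lifting property gives an equivariant isomorphism $\cL^\bullet\simeq V^\bullet\times\Spf\CC[[t]]$, with $t$ of weight one. All functions and tensors considered on this space are homogeneous.

\begin{lemma}\label{lem-local}
Let $V$ be small.
\begin{enumerate}
\item\label{loc-exist} There is a thickening of $V$, and any two are isomorphic.
\item\label{loc-aut} The automorphism group of a thickening has a complete filtration $\cG_2\supset\cG_3\supset\dotsb$, where $\cG_2$ is the whole group. The quotient $\cG_k/\cG_{k+1}$ is central in $\cG_2/\cG_{k+1}$ and is equal to $H^0(V,L\otimes N^{-k})$. These data are compatible with isomorphisms and with restriction to small open subsets.
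\end{enumerate}
\end{lemma}

\begin{proof}
Choose a generator $\kappa$ of $\cK|_V$ and a section $\alpha$ of $\cA^*|_V$ with $\alpha(\kappa)=1$. The form $\omega+d(t\alpha)$ is closed and has weight one. Along $t=0$ it equals $\omega+dt\wedge\alpha$, which is non-degenerate. This gives a thickening.

For uniqueness we use Moser's argument. Let $\omega_0$ and $\omega_1$ be the forms of two thickenings, both written on $V^\bullet\times\Spf\CC[[t]]$. Along $t=0$ we have $\omega_i=\omega+dt\wedge\alpha_i$, where $\alpha_i(\kappa)$ is a unit on $V$. Multiplying the coordinate $t$ of one thickening by a unit, we arrange $\alpha_0(\kappa)=\alpha_1(\kappa)$.

Write $\omega_1-\omega_0=\sum_{k\ge1}\beta_k$, where $\beta_k$ has degree $k$ in $t$ and $dt$ together. Each $\beta_k$ is closed, so $\omega_1-\omega_0=d\gamma$ with
\[
\gamma=\sum_{k\ge1}\tfrac1k\,\iota_{t\partial_t}\beta_k\equiv t(\alpha_1-\alpha_0)\pmod{t^2}.
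\]
Put $\omega_s=\omega_0+s\,d\gamma$. Along $t=0$ the top power of $\omega_s$ does not depend on $s$, so $\omega_s$ is non-degenerate over $\CC[s]$. Define a vector field $\xi_s$ of weight zero by $\iota_{\xi_s}\omega_s=-\gamma$. It is divisible by $t$, say $\xi_s=t\eta_s$. Evaluating the defining equation on $\kappa$ shows $\eta_s(t)=0$ along $t=0$. Hence $\xi_s(I^k)\subset I^{k+1}$ for all $k\ge0$. The flow of $\xi_s$ is therefore given by a $t$-adically convergent series, polynomial in $s$ to each order. Its time one map is the required isomorphism. This proves~\ref{loc-exist}.

Let $g$ be an automorphism. By \eqref{eq-graded}, $g^*-1$ sends $I^k$ into $I^{k+1}$ for all $k\ge0$. Thus $\xi=\log g^*$ is a well defined symplectic vector field of weight zero, and it is divisible by $t$. The closed form $\iota_\xi\tilde\omega$ has weight one, so it equals $dh$ for $h=\tilde\omega(\xi,\eu)\in H^0(\cL)$. Both $h$ and $dh$ are divisible by $t$, hence $h\in H^0(I^2\cL)$.

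Conversely, the Poisson bracket satisfies $\{I^k,I^l\}\subset I^{k+l-1}$. So the Hamiltonian field $\xi_h$ of any $h\in H^0(I^2\cL)$ exponentiates to an automorphism. Put $\cG_k=\{\exp\xi_h\mid h\in H^0(I^k\cL)\}$. Now~\ref{loc-aut} follows from the bracket estimate, the Campbell--Hausdorff formula and \eqref{eq-graded}.
\end{proof}

\begin{prop}\label{prop-thickening}
Assume
\begin{equation}\label{eq-vanishing}
H^1(X,L\otimes N^{-k})=H^2(X,L\otimes N^{-k})=0\quad\text{for all }k\ge2 .
\end{equation}
Then $X$ has a thickening, unique up to isomorphism.
\end{prop}

\begin{proof}
Cover $X$ by finitely many small sets $V_i$. Their intersections are small too. Choose thickenings of the $V_i$ and isomorphisms $g_{ij}$ between them over $V_i\cap V_j$. Put $c_{ijl}=g_{ij}g_{jl}g_{il}^{-1}$. These automorphisms satisfy
\[
c_{ijl}\,c_{ilm}=g_{ij}\,c_{jlm}\,g_{ij}^{-1}\,c_{ijm}.
\]
Suppose they all lie in $\cG_k$, as they do for $k=2$. By Lemma~\ref{lem-local} their classes modulo $\cG_{k+1}$ form a \v Cech $2$-cocycle with values in $L\otimes N^{-k}$. It is a coboundary by \eqref{eq-vanishing}. So after multiplying the $g_{ij}$ by suitable elements of $\cG_k$, all the $c_{ijl}$ lie in $\cG_{k+1}$. The successive corrections converge, and in the limit the local thickenings glue.

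Given two thickenings of $X$, choose isomorphisms $g_i$ between them over the $V_i$. If the automorphisms $g_i^{-1}g_j$ lie in $\cG_k$, then they define a $1$-cocycle with values in $L\otimes N^{-k}$. The same procedure, now with $H^1$, makes the $g_i$ agree on the overlaps.
\end{proof}

\subsection{Algebraisation}

\begin{setting}\label{set-H}
The line bundle $H$ is ample, $L\simeq H^a$ and $N\simeq H^b$ with $a,b>0$, and \eqref{eq-vanishing} holds.
\end{setting}

Since $\dim X\ge4$, Kodaira vanishing gives \eqref{eq-vanishing} whenever $a<2b$.

\begin{prop}\label{prop-cone}
In Setting~\ref{set-H} all three conclusions of Theorem~\ref{thm-picard-one} hold.
\end{prop}

\begin{proof}
Let $(\fX,\cL,\tilde\omega)$ be the thickening of $X$.

\emph{Step 1: the ring.}
We have $H^i(X,N^{-k})=0$ for $i\le2$ and $k\ge1$. Hence $H^0(\cO_\fX)=\CC$, and every line bundle on $X$ extends uniquely to $\fX$. Let $\cH$ be the extension of $H$. Then $\cL\simeq\cH^a$ and $\cO_\fX(X)\simeq\cH^b$. Let $f\in H^0(\fX,\cH^b)$ be an equation of $X$ and put
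\[
S=\bigoplus_{j\ge0}H^0(\fX,\cH^j),\qquad R=\bigoplus_{j\ge0}H^0(X,H^j).
\]
For $j<0$ the graded pieces $H^{j-kb}$ of $\cH^j$ have no $H^0$ and no $H^1$. Successive approximation in the \v Cech complex shows that the same is true of $\cH^j$. The exact sequences
\[
0\to\cH^{j-b}\xrightarrow{\ f\ }\cH^j\to H^j\to0
\]
then show that $H^0(\cH^j)$ and $H^1(\cH^j)$ have finite dimension for all $j$.

For large $j$ the map $H^1(\cH^{j-b})\to H^1(\cH^j)$ is onto, by Serre vanishing. The dimensions cannot decrease forever, so it is bijective for $j\gg0$. Thus $S_j\to R_j$ is onto for $j\gg0$, and $S/fS$ is a subalgebra of finite codimension in $R$. It follows that $S/fS$ is finitely generated, and hence so is $S$.

Over a small $V$ trivialising $H$, the sections of $\bigoplus_{j\ge0}\cH^j$ form a polynomial ring over $\cO(V)[[t]]$. This is a normal domain containing $S$. A homogeneous fraction which is integral over $S$ lies in each of these rings, so it is a global section. Therefore $S$ is a normal domain. Put $Y=\Spec S$; it has dimension $2n+2$.

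\emph{Step 2: the symplectic form.}
The scheme $\{f=0\}\setminus0$ equals $\Spec R\setminus0=H^\bullet$. It is a smooth Cartier divisor, so $Y$ is smooth along it. For homogeneous $g\in S$ of positive degree, the map
\[
(S/f^kS)_g\to\bigoplus_{j\in\ZZ}H^0\bigl(X_g,\cH^j/I^k\cH^j\bigr)
\]
is bijective for $k=1$, and hence for all $k$ by induction. Thus the completion of $Y$ along $H^\bullet$ is the formal bundle $\cH^\bullet$.

Pull $\tilde\omega$ back by the \'etale map $\cH^\bullet\to\cL^\bullet$. The resulting Poisson bracket sends $S_i\times S_j$ to $S_{i+j-a}$. So $Y$ is a Poisson variety, non-degenerate along $H^\bullet$.

Every closed $\CC^*$-invariant subset of $Y$ of dimension at least $2$ meets $H^\bullet$. This has two consequences. First, the degeneracy locus of the Poisson structure on the smooth part of $Y$, which is a divisor, is empty. Second, $\dim\Sing Y\le1$. The codimension of $\Sing Y$ is then at least $2n+1\ge5$, and Theorem~\ref{q-kaledin} gives $\Sing Y\subset\{0\}$. Thus $Y$ is a symplectic cone of weight $a$.

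\emph{Step 3: uniqueness.}
Let $(Y'=\Spec S',f')$ be another such pair. The action on $Y'$ is free near $H^\bullet$, so the completion of $\Proj S'$ along $X$ is a thickening. By Proposition~\ref{prop-thickening} it is $\fX$. We get an inclusion of graded Poisson algebras $S'\subset S$, and we may assume $f'=f$. The map $S'_j\to R_j$ is onto for $j\gg0$, so $S$ is finite over $S'$ by the graded Nakayama lemma. Under the finite map $Y\to Y'$ the preimage of $H^\bullet$ is $H^\bullet$, and the map is an isomorphism on the completions along it. So it has degree one. Since $Y'$ is normal, it is an isomorphism.

\emph{Step 4: the stabilisers.}
Suppose $y\in Y\setminus0$ has stabiliser of order $r>1$. Then $y\notin H^\bullet$, so $f(y)\ne0$ and $r$ divides $b$. Let $\zeta$ be an element of prime order $q$ in the stabiliser. Its fixed locus misses $H^\bullet$, so it has dimension one. In particular, only finitely many orbits are not free.

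The element $\zeta$ acts on $T_yY$ with a one-dimensional fixed subspace, and it multiplies the symplectic form by $\zeta^a$. If $q$ divides $a$, the fixed subspace is symplectic. If $q=2$ and $a$ is odd, it is Lagrangian, of dimension $n+1$. Both are impossible, so $r$ is coprime to $2a$.

Finally, suppose every prime factor of $b$ divides $2a$. Then the action on $Y\setminus0$ is free. So $Z=\Proj S$ is smooth and $Y\setminus0=H_Z^\bullet$ for an ample line bundle $H_Z$. The symplectic form defines a contact structure on $Z$ with values in $H_Z^a$, which induces $\theta$ on the divisor $X\in|H_Z^b|$. By Theorem~\ref{thm-contact}, $Z$ is an adjoint variety.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-picard-one} and Corollary~\ref{cor-index}]
Theorem~\ref{q-demailly} gives $a>0$. If $b\ge a$, we are in Setting~\ref{set-H}. If $b<a$, then $\cK\simeq H^{a-b}$ is ample, so it is not contained in $\cO_X\subset\cA$ and maps non-trivially to $TX$. By Theorem~\ref{q-wahl}, $X\simeq\PP^{2n}$ and $a-b=1$. Then \eqref{eq-N} gives $a=2$ and $b=1$. Since \eqref{eq-vanishing} holds on $\PP^{2n}$, we are again in Setting~\ref{set-H}. In both cases Proposition~\ref{prop-cone} applies.

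In the corollary $a=1$ and the index is $n+1-b$, so $b$ is $1$ or $2$.
\end{proof}

The case $H=L$ and $a=b=1$ of Proposition~\ref{prop-cone} gives, for any Picard number:

\begin{cor}\label{cor-ample}
If $X$ is unimodular and $L$ is ample, then $X$ is a hyperplane section of an adjoint variety, with the induced form.\qed
\end{cor}

\begin{example}\label{ex-orbifold}
Non-free orbits do occur in Setting~\ref{set-H}. We use the cones of Boyer, Galicki and Mann \cite{BGM}. Let $m=(2n+4)!$. The numbers $1+km$ with $1\le k\le2n+4$ are pairwise coprime. Put $p_i=1+2im$ for $1\le i\le n+2$, and let
\[
Y=\Bigl\{(x,y)\in\CC^{n+2}\times\CC^{n+2}\Bigm|\textstyle\sum p_ix_iy_i=0\Bigr\}/\!\!/\,\CC^*,
\]
where $x_i$ has weight $p_i$ and $y_i$ has weight $-p_i$. This action is free on the part of the quadric where $x\ne0$ and $y\ne0$. All invariants have even degree. Graded by half the degree, $Y$ is a symplectic cone of weight one.

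Suppose $s^2$ fixes the class of $(x,y)$ in $Y\setminus0$. Then for some $g\in\CC^*$ we have $s=g^{p_i}=g^{-p_j}$ whenever $x_iy_j\neq0$. Thus $g^{2(1+(i+j)m)}=1$ for all such pairs $(i,j)$. If $x$ or $y$ has two non-zero coordinates, this forces $s^2=1$. The finitely many remaining orbits have stabilisers of orders $1+(i+j)m$, with $i\ne j$.

For $b$ sufficiently divisible, a general function of weight $b$ therefore cuts out a smooth even contact manifold $X$, with $H=L$ and $N\simeq L^b$. It is not a hypersurface of an adjoint variety $Z$ with the induced form. Otherwise $X$ would be nef and big in $Z$, hence ample by homogeneity, and $\cO_Z(X)\simeq L^b$ by the Lefschetz theorem. By uniqueness, $Y$ would be the cone over $Z$, where all orbits outside the vertex are free.
\end{example}

\section{Extremal contractions}\label{sec-contractions}

In this section $X$ is unimodular. By Theorem~\ref{q-demailly}, $K_X\simeq L^{-n}$ is not nef.

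\begin{notation}
Let $\varphi\colon X\to B$ be the contraction of a $K_X$-negative extremal ray. The bundle $L$ is $\varphi$-ample. The connected group $\Gamma$ acts on $B$, and $v_B$ denotes the vector field on $B$ induced by $v$.
\end{notation}

\subsection{Invariant divisors}

\begin{lemma}\label{lem-divisor}
Let $E\subset X$ be an invariant prime divisor such that $M=L\otimes\cO_X(-E)$ is $\varphi$-ample. Let $\tilde E$ be its normalisation and let $Q$ be a component of a general fibre of $\tilde E\to\varphi(E)$. If $\dim Q\ge2$, then $Q$ is swept by rational curves of $M$-degree one through a fixed point.
\end{lemma}

\begin{proof}
The differential of the equation of $E$ is a section $\epsilon$ of $\cA^*(E)|_E$, non-zero at the smooth points of $E$. It kills $v$, because $E$ is invariant. Since $\omega$ is non-degenerate on $\cA/\cK$, locally we can write $\epsilon=\omega(\eta_i,\cdot)$, where the $\eta_i$ are sections of $(\cA\otimes M^{-1})|_E$. On the overlaps $\eta_i-\eta_j=g_{ij}v$, and $(g_{ij})$ is a cocycle with values in $M^{-1}|_E$.

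We have $\epsilon(\eta_i)=\omega(\eta_i,\eta_i)=0$. Hence $\eta_i$ induces a local derivation $\cO_E\to M^{-1}|_E$. Likewise $v$ induces a derivation of $\cO_E$. All of these extend to $\tilde E$ by Seidenberg's theorem \cite{Sei}.

The variety $Q$ is normal and $\dim Q\ge2$, so $H^1(Q,M^{-1})=0$ by Mumford's vanishing theorem \cite{Mum}. Write $g_{ij}|_Q=g_i-g_j$. The sections $\eta_i|_Q-g_iv|_Q$ glue to a section $\eta$ of the pull-back of $\cA\otimes M^{-1}$ to $Q$. It is non-zero, because the image of $Q$ meets the smooth locus of $E$. The corresponding derivations glue to
\[
\delta\colon\cO_{\tilde E}\to M^{-1}|_Q .
\]
If $\delta$ were zero, then $\eta$ would be a multiple of $\eu$ by a section of $M^{-1}|_Q$. But $H^0(Q,M^{-1})=0$, so $\delta\neq0$. For the same reason, $\delta$ kills every function pulled back from a neighbourhood of $\varphi(Q)$ in $B$. The ideal of $Q$ is generated by such functions near $Q$. So $\delta$ descends to a non-zero derivation $\cO_Q\to M^{-1}|_Q$, and Theorem~\ref{q-wahl} applies.
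\end{proof}

\begin{prop}\label{prop-fibre-type}
The contraction $\varphi$ is of fibre type.
\end{prop}

\begin{proof}
Let $l$ be a rational curve of minimal degree in the ray, and let $\cM$ be a component of the space of rational curves containing $l$. This family is unsplit. By \cite[IV.2.6]{Kol}, for general $x\in\Locus(\cM)$,
\[
\dim\Locus(\cM)+\dim\Locus(\cM_x)\ge2n+n\,(L\cdot l)-1 .
\]
If $L\cdot l\ge2$, this gives $\Locus(\cM)=X$. If $L\cdot l=1$, then $\dim\Locus(\cM_x)\le n$ by Lemmas~\ref{lem-isotropic} and~\ref{lem-lines}, so $\dim\Locus(\cM)\ge2n-1$.

Suppose $\varphi$ is birational. Then it contracts the prime divisor $E=\Locus(\cM)$, and the inequality shows that the general fibre of $\varphi|_E$ has dimension at least $n\ge2$. The divisor $E$ is invariant and $-E$ is $\varphi$-ample. So $L\otimes\cO_X(-E)$ has degree at least $2$ on every contracted curve. This contradicts Lemma~\ref{lem-divisor}.
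\end{proof}

\begin{prop}\label{prop-general-fibre}
Suppose $\dim B>0$. Then either $X$ is as in case~\ref{case-suspension} of Theorem~\ref{thm-main}, or the general fibre $F$ of $\varphi$ satisfies $(F,L|_F)\simeq(\PP^{n-1},\cO(1))$.
\end{prop}

\begin{proof}
Let $F=\varphi^{-1}(y)$ be a general fibre. We have $K_F\simeq L^{-n}|_F$, so $H^1(F,L^{-1})=0$ by Kodaira vanishing.

Suppose some non-zero covector $\alpha\in T_y^*B$ kills $v_B(y)$. Through $\omega$, its pull-back gives a non-zero section of $(\cA/\cK)\otimes L^{-1}$ on $F$. As $\cK$ is trivial, this lifts to a section of $\cA\otimes L^{-1}$ on $F$. The normal bundle of $F$ is trivial and $H^0(F,L^{-1})=0$. So the lift projects to a non-zero section of $TF\otimes L^{-1}$. Theorem~\ref{q-wahl} and the formula for $K_F$ give $(F,L|_F)\simeq(\PP^{n-1},\cO(1))$.

Otherwise $B$ is a curve and $v_B\neq0$. Suppose $v_B$ has a zero, and let $E$ be a component of the fibre over it. Then $E$ is invariant, and it is numerically trivial on the ray. By Lemma~\ref{lem-divisor}, $E$ is swept by lines through a point. Since $\dim E=2n-1>n$, this contradicts Lemmas~\ref{lem-isotropic} and~\ref{lem-lines}.

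Hence $v_B$ has no zeros, and $B=\CC/\Lambda$ with $v_B=\partial_z$. The flow of $v$ identifies $L^\bullet$ with $(F^\bullet\times\CC)/\Lambda$. The form $\omega$ is pulled back from $F^\bullet$, because $\iota_v\omega=0$. It is symplectic on $F^\bullet$, because $v$ is transverse to $F^\bullet$, and it is preserved by $\Lambda$. Since $L|_F$ is ample, $F$ is an adjoint variety by Theorem~\ref{thm-contact}.
\end{proof}

\subsection{Jumping fibres}

From now on the general fibre of $\varphi$ is $\PP^{n-1}$, so $\dim B=n+1$. Call an irreducible subvariety of $X$ \emph{linear} if its normalisation is a projective space on which $L$ becomes $\cO(1)$. The next lemma uses the fact that $v$ has no zeros on $L^\bullet$.

\begin{lemma}\label{lem-linear}
A subvariety swept by an irreducible family of invariant linear subvarieties has dimension at most $n$.
\end{lemma}

\begin{proof}
Normalise the total space of the family and shrink its base $T$. We get a vector bundle $\cE$ on a smooth $T$ and a $\CC^*$-equivariant map $\cE\setminus0\to L^\bullet$. Since $H^0(\PP^k,\Omega^1(1))=0$, the pull-back of $\theta^\bullet$ kills the vertical vectors. It has weight one, so it is given by a bundle map $\sigma\colon\cE\to T^*T$.

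The members of the family are invariant, so $v$ lifts to a vertical vector field of weight zero on $\cE\setminus0$. Such a field is an endomorphism $A$ of $\cE$. It is invertible, because $v$ has no zeros. The invariance of $\theta^\bullet$ under $v$ reads $\sigma\circ A=0$. Hence $\sigma=0$, the swept subvariety is isotropic, and Lemma~\ref{lem-isotropic} applies.
\end{proof}

\begin{prop}\label{prop-jumping}
All fibres of $\varphi$ have dimension at most $n$, and only finitely many have dimension $n$.
\end{prop}

\begin{proof}
Let $B'$ be the normalisation of the closure of the set of general fibres in the Chow variety of $X$. Let $p\colon U\to B'$ be the normalised universal family and $e\colon U\to X$ the evaluation. By Theorem~\ref{q-bundles}(\ref{q-AD}), $p$ is a $\PP^{n-1}$-bundle, and $e^*L$ is $\cO(1)$ on its fibres. The subvarieties $P_d=e(p^{-1}(d))$ are therefore linear, and the map $d\mapsto P_d$ is finite to one. There is a birational morphism $\beta\colon B'\to B$ with $\beta\circ p=\varphi\circ e$.

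The variety $B$ is $\mathbb Q$-factorial, so the exceptional locus of $\beta$ has pure codimension one. For each of its components $D$ put $W_D=e(p^{-1}(D))$. Every fibre of $\varphi$ of dimension at least $n$ lies in the union of the $W_D$. So it suffices to prove $\dim W_D\le n$.

The contraction $\varphi$ is elementary, so no divisor of $X$ maps into a subset of codimension $2$ of $B$. Hence $\dim W_D\le2n-2$. As $\dim p^{-1}(D)=2n-1$, every point of $p^{-1}(D)$ lies on a curve contracted by $e$.

For $d\in D$ let $C_d$ be the closure of $\Gamma\cdot P_d$. It is irreducible and invariant. We claim that it is linear. This is clear if $C_d=P_d$, so assume $\dim C_d\ge n$.

Take any $u\in p^{-1}(d)$, put $x=e(u)$, and choose an irreducible curve $\Delta\subset e^{-1}(x)$ through $u$. The map $e$ is finite on the fibres of $p$, so $p(\Delta)$ is a curve. Hence
\[
C=\bigcup_{d'\in p(\Delta)}P_{d'}
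\]
is irreducible of dimension $n$. It contains $P_d$ and is swept by lines through $x$. By Lemmas~\ref{lem-isotropic} and~\ref{lem-lines} it is invariant. So it contains $C_d$, and comparing dimensions gives $C=C_d$.

Thus for every $x\in P_d$ the variety $C_d$ is swept by lines through $x$. By invariance the same holds for every $x\in\Gamma\cdot P_d$. So two general points of $C_d$ lie on a line in $C_d$. Theorem~\ref{q-kebekus}, applied to the normalisation of $C_d$, proves the claim.

Let $\cC\subset D\times X$ be the closure of the union of the sets $\{d\}\times\Gamma\cdot P_d$. It is irreducible, its general fibre over $D$ is $C_d$, and its image in $X$ contains $W_D$. Lemma~\ref{lem-linear} gives $\dim W_D\le n$.
\end{proof}

\begin{prop}\label{prop-cotangent}
The manifold $X$ is as in case~\ref{case-cotangent} of Theorem~\ref{thm-main}, with $w=v_B$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-jumping} and Theorem~\ref{q-bundles}(\ref{q-AW}), $B$ is smooth and $\varphi$ is a projective bundle over the complement $B^\circ$ of a finite set. Over $B^\circ$ write $L^\bullet=\cE\setminus0$, where $\cE$ has rank $n$. As in Lemma~\ref{lem-linear}, $\theta^\bullet$ is the pull-back of the Liouville form under a bundle map $\sigma\colon\cE\to T^*B^\circ$.

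The map $\sigma$ is injective on every fibre. Indeed, a non-zero vector in $\ker\sigma_y$ would give a constant vertical field on $\cE_y\setminus0$ lying in $\ker\omega$. Then $\cK$ would restrict to $\cO(1)$ on $\PP\cE_y$, although it is trivial.

So $\sigma(\cE)$ is the annihilator of a line subbundle $\mathcal F\subset TB^\circ$. On this hypersurface of $T^*B^\circ$, the kernel of the symplectic form is spanned by the Hamiltonian field of a local generator of $\mathcal F$. It therefore projects isomorphically onto $\mathcal F$. Hence $v_B$ generates $\mathcal F$ at every point of $B^\circ$.

Let $X'\subset\PP(T^*B)$ be the divisor $\{\xi(v_B)=0\}$. It agrees with $X$ over $B^\circ$. In both $X$ and $X'$ the remaining part has dimension at most $n\le2n-2$. In particular, the hypersurface $X'$ is normal. The isomorphism over $B^\circ$ matches the relatively ample bundles $L$ and $\cO(1)$. So it identifies their relative section algebras over $B$, and extends to an isomorphism $X\simeq X'$ matching the forms.

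In local coordinates $X'$ has the equation $\sum\xi_iw_i(x)=0$. This hypersurface is smooth exactly when $dw_1,\dots,dw_{n+1}$ are independent at every zero of $w$. So the zeros of $v_B$ are non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $B$ is a point, then $L$ is ample and Corollary~\ref{cor-ample} gives case~\ref{case-adjoint}. Otherwise Propositions~\ref{prop-fibre-type}, \ref{prop-general-fibre} and~\ref{prop-cotangent} give case~\ref{case-cotangent} or case~\ref{case-suspension}.

Conversely, in cases~\ref{case-adjoint} and~\ref{case-cotangent} the manifold is a smooth member of $|L|$ in a contact manifold. So it is even contact with $N\simeq L$, hence unimodular. In case~\ref{case-suspension}, contact automorphisms of $F$ lift canonically to symplectic automorphisms of $F^\bullet$. The symplectic form of $F^\bullet$ therefore descends to $(F^\bullet\times\CC)/\Lambda$, where its kernel is generated by $\partial_z$. The manifold $X$ is projective, since $L$ is relatively ample over a curve.
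\end{proof}

\section{Generically even contact forms}\label{sec-generic}

In this section $X$, $L$ and $\theta$ are as in Theorem~\ref{thm-generic}. The isomorphism $K_X\simeq L^{-n}$ gives a volume form $\Omega$ of weight $n$ on $L^\bullet$, unique up to a scalar. Define a vector field $v$ of weight zero by
\[
\iota_v\Omega=\omega^n .
\]
It is not identically zero. It satisfies $\iota_v\omega=0$, and it preserves both $\omega$ and $\Omega$. Its zeros are the points where $\omega$ has rank at most $2n-2$. For skew-symmetric matrices of size $2n+1$ this condition has codimension $3$. So every component of the zero set of $v$ has codimension at most $3$.

\begin{lemma}\label{lem-torus}
Let $\lambda$ be an action of $\CC^*$ on $L^\bullet$ which commutes with scalars, preserves $\Omega$ and is non-trivial on $X$. Then the fixed locus of $\lambda$ in $L^\bullet$ has no component of codimension at most $3$.
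\end{lemma}

\begin{proof}
Suppose $W^\bullet$ is such a component. Then $W$ is a component of the fixed locus in $X$, and $\lambda$ acts trivially on $L|_W$. The weights on the normal bundle of $W$ are non-zero, and their sum is zero because $\Omega$ is invariant. There are two or three of them. Replacing $\lambda$ by its inverse if necessary, we may assume that exactly one is negative, say $-c$.

For a fixed component $W'$, let $X^+(W')$ and $X^-(W')$ be the sets of points whose limit lies in $W'$ as $t\to0$ and as $t\to\infty$ respectively \cite{BB}. The codimension $\nu(W')$ of $X^+(W')$ is the number of negative weights along $W'$. By \cite{CS},
\[
1=b_2(X)=\sum_{W'}b_{2-2\nu(W')}(W').
\]
Hence $W$ is the only component with $\nu=1$, and the component with $\nu=0$ is a point $o$. The open cell $X^+(o)$ is an affine space. Its complement is the prime divisor $D=\overline{X^+(W)}$, which therefore generates $\Pic X$. Let $s\in H^0(L)$ be an equation of $D$.

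We check that $D$ coincides with $X^+(W)$ near $W$. Embed $X$ equivariantly in some $\PP V$ by a power of $L$. Then $W\subset\PP V_0$ and $D\subset\PP V_{\ge0}$, where the subscripts denote weights. Let $D^\circ\subset D$ be the open set where the component in $V_0$ is non-zero. On $D^\circ$ the limit as $t\to0$ is a morphism. Its image is irreducible, consists of fixed points and contains $W$. So the image is $W$, and $D^\circ=X^+(W)$.

Thus $D$ is smooth along $W$, and its normal direction there has weight $-c$. Viewing $s$ as a function on $L^\bullet$, we get $s(\lambda(t)y)=t^{-c}s(y)$. Since $s$ does not vanish over $o$, the element $\lambda(t)$ multiplies the fibre over $o$ by $t^{-c}$. The action $t^c\lambda(t)$ fixes this fibre pointwise and multiplies $\Omega$ by $t^{nc}$. So the weights $j_1,\dots,j_{2n}>0$ of $\lambda$ on $T_oX$ satisfy
\begin{equation}\label{eq-weights}
j_1+\dots+j_{2n}=nc .
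\end{equation}

On the other hand, $X^-(W)$ has codimension at most $2$, and the $c$-th roots of unity fix it pointwise. It is transverse to $D$ along $W$, so it meets the open cell and its closure contains $o$. Hence at least $2n-2$ of the $j_i$ are divisible by $c$. Their total sum is then at least $(2n-2)c+2>nc$, which contradicts \eqref{eq-weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
An automorphism of $X$ preserving $\theta$ up to a scalar has a unique lift to $L^\bullet$ preserving $\omega$. Let $G$ be the identity component of the group of these lifts. It is reductive by assumption, and its Lie algebra contains $v$.

Elements of $G$ multiply $\Omega$ by constants, so the line $\CC v$ is an ideal of the Lie algebra. By reductivity, $v$ is tangent to the central torus of $G$. Let $T$ be the smallest subtorus to which $v$ is tangent. It is non-trivial, acts faithfully on $X$, preserves $\Omega$ and fixes every zero of $v$.

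Apply Lemma~\ref{lem-torus} to a non-trivial one-parameter subgroup of $T$. Since every component of the zero set of $v$ has codimension at most $3$, this set is empty. Thus $\theta$ is a unimodular even contact structure, and Corollary~\ref{cor-ample} concludes the proof.
\end{proof}

\end{document}
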